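# A short proof of the existence theory for growing solutions of the fractional $p$-Laplacian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vázquez's theorem on the Cauchy problem for $\partial_tu+(-\Delta)^s_pu=0$ in $\mathbb R^N$, with $0<s<1$ and $1<p<2$. The theorem says that, when $sp<1$, nonnegative data in suitable weighted $L^1$ spaces have a unique minimal solution, while the growth $|x|^{sp/(p-1)}$ causes instantaneous blow-up. Once the weighted mass is controlled, existence reduces to the convergence theorems of Dini and Lebesgue. Blow-up follows from one comparison with a bump function, with no use of self-similar solutions. The argument also locates the exact logarithmic threshold of growth.

## 1. Introduction

In nonlocal diffusion every point feels the values of the solution at infinity, so the initial data cannot grow arbitrarily. We study this restriction for the equation

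$$\partial_tu+\mathcal Lu=0,\qquad \mathcal Lu(x)=\mathrm{P.V.}\int_{\mathbb R^N}\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\tag{1.1}$$

where $\Phi(z)=|z|^{p-2}z$, in the fast diffusion range $1<p<2$.

The theory for large data is due to Vázquez [V1]. His main theorem has four parts: a weighted $L^1$ estimate, existence of a weak solution, uniqueness of the minimal solution, and optimality of the growth exponent $\gamma_1=sp/(p-1)$. These are Theorems 2.1, 3.1, 3.2 and 6.3 of [V1]. Local integral estimates have since been proved in [CCI], but we know of no other proof of the theorem itself.

**Outline of results.** We prove the four parts as Theorems 2.2, 3.1, 3.2 and 4.1. Our only input is the standard semigroup theory in Lebesgue spaces, recalled in Section 2.1. No result of [V1] is used.

- Section 2 contains the weighted estimate. The computation is Vázquez's, and it descends from Herrero–Pierre [HP] and Bonforte–Vázquez [BV]. It is already short, and we claim no novelty for it.

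- Section 3 treats existence and uniqueness. As in [V1, BV, GV], the solution is a limit from below. The limit dominates its approximations, so dominated convergence replaces the successive estimates of the nonlinear term in [V1]. Dini's theorem turns the continuity of the weighted mass, which is what the last step in [V1] records, into continuity in norm. Uniqueness is an exchange of two suprema.

- The largest saving is in Section 4, on optimality. The proof in [V1] first builds self-similar solutions for all $\gamma<\gamma_1$. This uses Aleksandrov reflection, the computation of $\mathcal L|x|^\gamma$, a monotonicity lemma based on the Crandall–Liggett theorem, and a separate supersolution for $sp\ge1$. It then lets $\gamma\to\gamma_1$ and argues by contradiction. We need none of this: by scaling the tail of the solution stays infinite, and a large tail lifts a bump function. The result is also sharper, and shows that the logarithmic condition of [V1] is necessary.

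- Section 5 derives in a few lines two further theorems with long proofs in [V1]: the positivity alternative and conservation of mass at the critical exponent.

**Notations.** Throughout, $0<s<1$, $1<p<2$ and $m=p-1\in(0,1)$. We write

$$d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad \omega(x)=(1+|x|)^{-N-sp},$$

$$\mathcal E(f,g)=\frac12\iint\Phi(f(x)-f(y))\,(g(x)-g(y))\,d\mu .$$

The space $V$ consists of the $f\in L^2$ with $\mathcal E(f,f)<\infty$. It contains the compactly supported Lipschitz functions, and it is stable under $f\mapsto(f-c)_+$ for $c\ge0$. Inequalities between functions hold almost everywhere.

## 2. The weighted $L^1$ estimate

### 2.1. Setting

The operator $\mathcal L$ is the subdifferential in $L^2$ of $\frac1p\mathcal E(f,f)$. Thus $\mathcal Lf=h$ means that $f\in V$ and $\mathcal E(f,g)=\int hg$ for all $g\in V$. We use two standard facts; see [Br, BC] and the summary in [V2, Section 2.1].

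**(S1)** $I+\mathcal L$ maps its domain onto $L^2$. Each $u_0\in L^2$ determines a unique $u(t)=S_tu_0$ in $C([0,\infty);L^2)$, locally Lipschitz for $t>0$, with $u(0)=u_0$ and $u_t+\mathcal Lu=0$ for a.e. $t$.

**(S2)** For $1\le q<\infty$, the maps $S_t$ extend from $L^q\cap L^2$ to a continuous, order-preserving semigroup of contractions of $L^q$, with $S_t0=0$.

By uniqueness, $S_t$ commutes with rigid motions, and for $a,R>0$

$$S_t\big[af(\cdot/R)\big]=a\,(S_\tau f)(\cdot/R),\qquad \tau=a^{m-1}R^{-sp}\,t.\tag{2.1}$$

For any measurable $u_0\ge0$, put $T_nu_0=\min\{u_0,n\}\mathbf 1_{B_n}$ and define

$$u_n(t)=S_tT_nu_0,\qquad u(t)=S_tu_0:=\sup_nu_n(t)\in[0,\infty].\tag{2.2}$$

By (S2), the sequence $u_n$ is nondecreasing, and $u$ is the semigroup solution if $u_0\in L^q$. We call $u$ the *minimal solution*.

**The weights.** Let $sp<1$ in the rest of this section and in Section 3. Set

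$$\mathcal M\psi(x)=\int\frac{|\psi(x)-\psi(y)|}{|x-y|^{N+sp}}\,dy .$$

The class $\mathcal C$ consists of the positive, locally Lipschitz functions $\varphi$ that tend to zero at infinity and satisfy

$$C(\varphi):=\int(\mathcal M\varphi)^{1/(1-m)}\,\varphi^{-m/(1-m)}\,dx<\infty .$$

We write $\|f\|_\varphi=\int|f|\varphi$ and denote the corresponding space by $L^1_\varphi$.

**Remark.** The decay of $\varphi$ is assumed in the introduction of [V1], though not repeated in its definition of the class. It cannot be omitted. Indeed $C(1)=0$, so the estimate below with $\varphi\equiv1$ would give conservation of mass, which fails for $p<2N/(N+s)$.

**Lemma 2.1.** *If $\psi$ is Lipschitz and $|\psi|+|\nabla\psi|\le\omega$, then $\mathcal M\psi\le C\omega$.*

*Proof.* The region $|x-y|\le1$ contributes at most $C\omega(x)$, since $sp<1$. The rest contributes at most $C\omega(x)+C(\omega*\omega)(x)$. Finally $\omega*\omega\le C\omega$, because one of $|y|$, $|x-y|$ is at least $|x|/2$. ∎

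### 2.2. The estimate

**Theorem 2.2.** *Let $sp<1$, $\varphi\in\mathcal C$, $u_0\ge0$ and $X(t)=\int(S_tu_0)\,\varphi$. If $X$ is finite at one time, then it is finite at all times, and*

$$\big|X(t_1)^{2-p}-X(t_2)^{2-p}\big|\le(2-p)\,C(\varphi)^{2-p}\,|t_1-t_2|.\tag{2.3}$$

*Proof.* From $|f(x)-f(y)|^m\le|f(x)|^m+|f(y)|^m$ and from Hölder's inequality we get, respectively,

$$|\mathcal E(f,\psi)|\le\int|f|^m\mathcal M\psi,\qquad \int|f|^m\mathcal M\varphi\le C(\varphi)^{1-m}\|f\|_\varphi^m.\tag{2.4}$$

Let $v$ be a semigroup solution with data in $L^1\cap L^2$, of any sign. Test the equation with $\psi=(\varphi-\varepsilon)_+$, which belongs to $V$ and satisfies $\mathcal M\psi\le\mathcal M\varphi$. Letting $\varepsilon\to0$ gives

$$\Big|\int v(t_2)\varphi-\int v(t_1)\varphi\Big|\le C(\varphi)^{1-m}\int_{t_1}^{t_2}\|v(t)\|_\varphi^m\,dt.\tag{2.5}$$

Take $v=u_n$. Then $X_n=\int u_n\varphi$ is locally Lipschitz, and $|X_n'|\le C(\varphi)^{1-m}X_n^m$. Differentiating $(X_n+\delta)^{1-m}$ and letting $\delta\to0$ gives (2.3) for $X_n$. Since $X_n\uparrow X$, the theorem follows. ∎

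## 3. Existence theory

A *weak solution* is a locally integrable function $u$ such that

$$\iint u\,\psi_t\,dx\,dt=\int\mathcal E(u,\psi)\,dt\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^N\times(0,\infty)),\tag{3.1}$$

where the triple integral on the right converges absolutely.

**Theorem 3.1** (Existence). *Let $sp<1$, $\varphi\in\mathcal C$ and $0\le u_0\in L^1_\varphi$. Then $u(t)=S_tu_0$ is a weak solution for all $t>0$. It belongs to $C([0,\infty);L^1_\varphi)$, and $u(0)=u_0$. In particular, $u(t)\to u_0$ in $L^1_{\rm loc}$ as $t\to0$.*

*Proof.* (i) By Theorem 2.2, the continuous functions $X_n$ increase to the continuous function $X$. By Dini's theorem,

$$\|u(t)-u_n(t)\|_\varphi=X(t)-X_n(t)\to0$$

uniformly on bounded time intervals. Each $u_n$ is continuous with values in $L^1\subset L^1_\varphi$. Hence $u\in C([0,\infty);L^1_\varphi)$.

(ii) For large $|x|$ we have $\varphi(x)\le\frac12\inf_{B_1}\varphi$, and therefore $\mathcal M\varphi(x)\ge c\,\omega(x)$. Together with (2.4) and (i), this shows that $\int u(t)^m\omega$ is bounded on bounded time intervals.

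Each $u_n$ satisfies (3.1), and the integrand of $\mathcal E(u_n,\psi)$ is dominated by

$$\big(u(x,t)^m+u(y,t)^m\big)\,|\psi(x,t)-\psi(y,t)|.$$

The integral of this function against $d\mu\,dt$ is $2\iint u^m\mathcal M\psi\,dx\,dt$, which is finite by Lemma 2.1. Dominated convergence gives (3.1) for $u$. ∎

### 3.1. Uniqueness of the minimal solution

The next statement needs neither $sp<1$ nor a growth condition.

**Theorem 3.2** (Uniqueness). *If $0\le u_0\le v_0$, then $S_tu_0\le S_tv_0$. If $0\le f_k\uparrow u_0$, then $S_tf_k\uparrow S_tu_0$. Thus every approximation from below yields the same solution.*

*Proof.* The first claim holds because $T_n$ preserves order. For fixed $n$ we have $T_nf_k\uparrow T_nu_0$ in $L^2$. Hence

$$\sup_kS_tf_k=\sup_n\sup_kS_tT_nf_k=\sup_nS_tT_nu_0=S_tu_0.\qquad∎$$

### 3.2. Data of both signs

The same proof gives a weak solution in $C([0,\infty);L^1_\varphi)$ for every signed $u_0\in L^1_\varphi$, which is Theorem 3.4 of [V1]. The functions

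$$u_{n,k}(t)=S_t(T_nu_0^+-T_ku_0^-)$$

are monotone in each index, and $|u_{n,k}|\le S_tu_0^++S_tu_0^-$. By (2.5), the masses $\int u_{n,k}(t)\varphi$ share a Lipschitz constant on each bounded time interval, and their limits inherit it. Steps (i) and (ii) used only monotonicity, continuity of the limit mass, and a majorant. They therefore apply first to $n\to\infty$ and then to $k\to\infty$.

## 4. Non-existence at critical growth

In this section $sp<1$ is assumed only in Corollary 4.3.

**Theorem 4.1** (Instantaneous blow-up). *Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing, with*

$$\int_1^\infty\frac{G(r)^{p-1}}{r^{1+sp}}\,dr=\infty.\tag{4.1}$$

*Let $u_0\ge0$ satisfy $u_0(x)\ge G(|x|)-b(x)$ in a nonempty open cone $\Gamma$ with vertex $0$, where $b\in L^1+L^\infty$. If $0\le f_k\uparrow u_0$, then $S_tf_k\to\infty$ uniformly on compact subsets of $\mathbb R^N\times(0,\infty)$.*

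The choice $G(r)=Ar^{\gamma_1}$, $A>0$, covers Theorem 6.3 and Corollary 6.4 of [V1].

The proof rests on one lemma, a weak Harnack inequality with tail in the spirit of [KW]. The idea of driving a time-dependent barrier by the long-range interactions appears in Silvestre [S], and Prasad [P] uses it for the fractional $p$-Laplacian with $p>2$. We take the barrier from the resolvent, so that $\mathcal L$ never has to be evaluated on an explicit function.

**Lemma 4.2.** *There are $\rho,\kappa>0$, depending only on $N,s,p$, with the following property. Let $v\ge0$ be a semigroup solution with data in $L^2$. Let $a>0$, $x_0\in\mathbb R^N$ and $0\le t_1<t_2$. If*

$$\int(v(y,t)-2a)_+^m\,\omega(y-x_0)\,dy\ \ge\ \kappa\Big(\frac a{t_2-t_1}+a^m\Big)\qquad\text{for }t_1<t<t_2,\tag{4.2}$$

*then $v(t_2)\ge a/4$ in $B_\rho(x_0)$.*

*Proof.* We may take $x_0=0$. Given $z_1,z_2\in V$ and $c\ge0$, put $g=(z_1-z_2-c)_+$ and

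$$D(x,y)=\Phi(z_1(x)-z_1(y))-\Phi(z_2(x)-z_2(y)).$$

Since $\Phi$ is increasing,

$$D(x,y)\,(g(x)-g(y))\ge0.\tag{4.3}$$

(i) *The bump.* Suppose that $z_i+\mathcal Lz_i=h_i$ and $h_1\le h_2+c$. Testing the difference of the equations with $g$ and using (4.3), we get $\int g^2\le0$. That is, $z_1\le z_2+c$.

Now solve $z+\mathcal Lz=(1-|x|)_+$ by (S1). Comparison with $0$ and with the translates of $z$ shows that $z$ is nonnegative and Lipschitz. As $z\in L^2$, it tends to zero at infinity. Also $z\not\equiv0$ and $\mathcal Lz\le1$. Translating $z$ and dividing by its maximum, we obtain $\zeta\in V$ and constants $\Lambda,\rho,r>0$ such that

$$0\le\zeta\le1,\qquad \mathcal L\zeta\le\Lambda,\qquad \zeta\ge\tfrac34\ \text{ in }B_\rho,\qquad \zeta\le\tfrac12\ \text{ outside }B_r.$$

(ii) *Lifting the bump.* Let $c(t)$ be affine, with $c(t_1)=a$ and $c(t_2)=a/2$. Take $z_1=a\zeta$ and $z_2=v(t)$, so that $g=(a\zeta-v-c(t))_+$. Then $g(t_1)=0$. Since $\mathcal E(a\zeta,g)\le\Lambda a^m\int g$, for a.e. $t$ we have

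$$\frac12\frac d{dt}\int g^2=|c'|\int g+\mathcal E(v,g)\le\big(|c'|+\Lambda a^m\big)\int g-\frac12\iint D\,(g(x)-g(y))\,d\mu .$$

By (4.3), we may keep in the last integral only the pairs with $g(x)>0$ and $v(y)>2a$, together with their mirror images. For such a pair, $|x|\le r$, $v(x)<a/2$ and $g(y)=0$. Hence $|x-y|\le(1+r)(1+|y|)$ and

$$D(x,y)\ge\big(v(y)-\tfrac a2\big)^m-a^m\ge\big[(\tfrac34)^m-(\tfrac12)^m\big]\,v(y)^m .$$

Therefore, with $c_0=c_0(N,s,p)>0$,

$$\frac12\frac d{dt}\int g^2\le\Big(\frac a{2(t_2-t_1)}+\Lambda a^m-c_0\int(v-2a)_+^m\,\omega\Big)\int g .$$

For $\kappa=(1+\Lambda)/c_0$ the right side is nonpositive. So $g(t_2)=0$, which means that $v(t_2)\ge a(\zeta-\frac12)$. ∎

Since $\int|f|^m\omega\le C\|f\|_2^m$, the integral in (4.2) is a continuous function of $t$.

*Proof of Theorem 4.1.* (i) *The tail stays infinite.* Fix $t\ge0$ and let $u(t)=S_tu_0$. Put

$$\Omega=\Gamma\cap\{1<|x|<2\},\qquad a_j=G(2^j).$$

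By (4.1), $a_j\to\infty$ and $\sum_ja_j^m2^{-jsp}=\infty$. For large $j$ define

$$g_j(x)=\min\{u_0(2^jx)/a_j,\,1\}\,\mathbf 1_\Omega(x).$$

On $\Omega$ we have $0\le1-g_j\le\min\{1,|b(2^jx)|/a_j\}$, so $g_j\to\mathbf 1_\Omega$ in $L^2$. By comparison and (2.1),

$$u(2^jx,t)\ge a_j\,(S_{\tau_j}g_j)(x),\qquad \tau_j=a_j^{m-1}2^{-jsp}\,t\to0 .$$

By (S2), $S_{\tau_j}g_j\to\mathbf 1_\Omega$ in $L^2$. Hence $\int_{2^j\Omega}u(t)^m\omega\ge c\,a_j^m2^{-jsp}$ for all large $j$. Summing over $j$ gives $\int u(t)^m\omega=\infty$.

(ii) *Conclusion.* Replacing $f_k$ by $T_kf_k$ only lowers the solutions, so we may assume that $f_k\in L^2$. Fix $a>0$, $x_0\in\mathbb R^N$ and $0<\delta<T$. By (i) and Theorem 3.2, the continuous functions

$$t\mapsto\int(S_tf_k-2a)_+^m\,\omega(y-x_0)\,dy$$

increase to $\infty$ at each point of $[0,T]$. By Dini's theorem they do so uniformly. For large $k$, Lemma 4.2 with $t_1=0$ then gives $S_tf_k\ge a/4$ in $B_\rho(x_0)$ for all $t\in[\delta,T]$. Since $a$ and $x_0$ are arbitrary, the theorem is proved. ∎

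**Remark.** Theorem 6.3 of [V1] adds that the profiles $F_\gamma=S_1(A|x|^\gamma)$ tend to infinity uniformly in $\mathbb R^N$ as $\gamma\uparrow\gamma_1$. This also follows. Let $f_k$ equal $\frac A2|x|^{\gamma_1}$ on the half-ball $B_k\cap\{x_1>0\}$ and zero elsewhere. If $k^{\gamma_1-\gamma}\le2$, then for every $x_0$ the function $A|x|^\gamma$ lies above a copy of $f_k$ centred at $x_0$ and facing away from the origin. Hence $\operatorname{ess\,inf}F_\gamma\ge\operatorname{ess\,inf}_{B_1}S_1f_k$, and the right side tends to infinity with $k$.

For monotone radial data, Theorems 3.1 and 4.1 are exactly complementary.

**Corollary 4.3.** *Let $sp<1$ and $u_0(x)=G(|x|)$, with $G\ge0$ nondecreasing. If the integral in (4.1) converges, then $S_tu_0$ is a global weak solution. Otherwise $S_tu_0\equiv\infty$ for all $t>0$.*

*Proof.* Only the convergent case remains. Let $\theta$ be the mollification of $(1+G(|x|+1))^{m-1}$ with a kernel supported in $B_1$. Then $\theta$ and $\nabla\theta$ are bounded, and

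$$(1+G(|x|+2))^{m-1}\le\theta(x)\le(1+G(|x|))^{m-1}.$$

Put $\varphi=\theta\omega$. By Lemma 2.1, $\mathcal M\varphi\le C\omega$. So both $\|u_0\|_\varphi$ and $C(\varphi)$ are at most $C\int(1+G(|x|+2))^m\omega\,dx<\infty$, and Theorem 3.1 applies. ∎

In particular, the power $|x|^\gamma$ with $\gamma>0$ is admissible exactly when $\gamma<\gamma_1$. The growth $|x|^{\gamma_1}(\log|x|)^{-\nu}$ is admissible exactly when $\nu>1/(p-1)$. Sufficiency of this last condition is in [V1, Corollary 3.3], and its necessity is left open in [V1, Section 12].

## 5. Positivity and conservation of mass

The following results contain Theorems 4.2 and 9.1 of [V1].

**Theorem 5.1.** *Let $u_0\ge0$ and $t_2>0$. Then $S_{t_2}u_0$ either vanishes identically or has a positive lower bound on every compact set.*

*Proof.* Suppose that $u(t_2)\not\equiv0$. Then $u_n(t_2)\not\equiv0$ for some $n$; set $v=u_n$ and fix $x_0$. For some $a_0>0$, the integral in (4.2) with $a=a_0$ is positive at $t_2$. By continuity it has a positive lower bound on an interval $[t_1,t_2]$. As $a\downarrow0$, the left side of (4.2) increases and the right side tends to zero. So Lemma 4.2 applies for small $a$. ∎

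**Theorem 5.2.** *Let $p=2N/(N+s)$ and $sp<1$. If $0\le u_0\in L^1$, then $\int S_tu_0=\int u_0$ for all $t>0$.*

*Proof.* By (S2) we may assume that $u_0\in L^1\cap L^2$. Take $\psi\in C_c^\infty$ with $\psi(0)=1$, and put $\psi_R=\psi(\cdot/R)$. By (2.4),

$$\Big|\int(u(t)-u_0)\,\psi_R\Big|\le\int_0^t\!\!\int u^m\,\mathcal M\psi_R\,dx\,d\tau .$$

We have $\mathcal M\psi_R=R^{-sp}(\mathcal M\psi)(\cdot/R)$ and $sp=N(1-m)$. By Lemma 2.1, $\mathcal M\psi_R$ is therefore bounded in $L^{1/(1-m)}$ and tends to zero uniformly as $R\to\infty$. So it tends to zero weakly in that space. Since $u(\tau)^m$ is bounded in the dual space $L^{1/m}$, the right side tends to zero by dominated convergence in $\tau$. ∎

The cut-off computation is the one in [V1], with weak convergence replacing the division into regions. For a related simplification in the case of nonlocal filtration equations, see [PQR, Theorem A.1].

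## 6. Comments and open problems

- The condition $sp<1$ serves only to make $\mathcal M\psi$ finite for Lipschitz $\psi$. We do not address existence for general weighted data when $sp\ge1$.

- As in [V1], uniqueness is proved among limits from below. We make no claim of uniqueness among all weak solutions, or for data of both signs.

## References

[BC] Ph. Bénilan, M. G. Crandall, Completely accretive operators, in *Semigroup Theory and Evolution Equations* (Delft, 1989), Dekker, 1991, 41–75.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[BV] M. Bonforte, J. L. Vázquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, *Adv. Math.* 250 (2014), 242–284.

[CCI] F. M. Cassanello, S. Ciani, A. Iannizzotto, Integral Harnack estimates and the rate of extinction of singular fractional diffusion, arXiv:2602.07647.

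[GV] V. A. Galaktionov, J. L. Vázquez, Continuation of blowup solutions of nonlinear heat equations in several space dimensions, *Comm. Pure Appl. Math.* 50 (1997), 1–67.

[HP] M. A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, *Trans. Amer. Math. Soc.* 291 (1985), 145–158.

[KW] M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, arXiv:2303.05975.

[P] H. Prasad, Harnack inequality for parabolic fractional $p$-Laplace equations, arXiv:2609.15694.

[PQR] A. de Pablo, F. Quirós, J. Ruiz-Cases, Positivity and asymptotic behaviour of solutions to a generalized nonlocal fast diffusion equation, arXiv:2403.06647.

[S] L. Silvestre, Hölder estimates for advection fractional-diffusion equations, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 11 (2012), 843–855.

[V1] J. L. Vázquez, Growing solutions of the fractional $p$-Laplacian equation in the fast diffusion range, *Nonlinear Anal.* 214 (2022), 112575. Numbering follows arXiv:2103.00552.

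[V2] J. L. Vázquez, The fractional $p$-Laplacian evolution equation in $\mathbb R^N$ in the sublinear case, *Calc. Var. Partial Differential Equations* 60 (2021), no. 140.

**Keywords:** fractional $p$-Laplacian, fast diffusion, growing data, instantaneous blow-up.

**2020 Mathematics Subject Classification:** 35R11, 35K55, 35B44.
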